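\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\adr}{adr}
\DeclareMathOperator{\bit}{bit}

\begin{document}

\title{The isomorphism problem of scattered automatic\\ and pushdown linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that isomorphism of scattered word-automatic linear orders is
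  undecidable. This answers a question left open by Kuske, Liu, and Lohrey
  and by Kuske. More precisely, the problem is many-one equivalent to true
  first-order arithmetic. For scattered tree-automatic linear orders, we
  show that it is Turing equivalent to $\emptyset^{(\omega^\omega)}$.

  We also reduce true arithmetic to the isomorphism problem of scattered
  lexicographic orders that are accepted by deterministic pushdown automata.
\end{abstract}

\section{Introduction}

Pushdown automata and synchronous multi-tape automata are two standard ways
to describe an infinite structure finitely. Structures of the second kind are
called automatic, and their first-order theories are uniformly decidable
\cite{KhoN95,BluG04}. Kuske \cite{Kus26} recently applied this to the
trace-pushdown systems of \cite{KoeK26}: he decides the first-order theory of
a loop-connected system by computing an automatic presentation of its
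reachability relation. This paper is about the other basic question on finite
descriptions, namely whether two of them describe the same structure.

For automatic structures in general, isomorphism is $\Sigma^1_1$-complete
\cite{KhoNRS07}. Linear orders are a main test case for the border of
decidability. Khoussainov, Rubin, and Stephan \cite{KhoRS05} proved that
word-automatic linear orders have finite rank and that isomorphism of
word-automatic ordinals is decidable. On the other side, Kuske, Liu, and
Lohrey \cite{KusLL13} obtained $\Sigma^1_1$-completeness for arbitrary
word-automatic linear orders. Their proof depends on dense sums. For
\emph{scattered} orders, which have no dense suborder, they reduced the
problem to true arithmetic and left its decidability open. Kuske \cite{Kus14}
then proved $\Pi^0_1$-hardness for scattered \emph{tree}-automatic orders.
That proof uses orders of infinite rank, and the word-automatic case again
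remained open.

The situation is similar for languages under the lexicographic order.
Isomorphism is decidable for regular languages \cite{Tho86} and undecidable
for context-free ones \cite{Esi11}, where the proof uses dense orders. The
scattered orders accepted by deterministic pushdown automata were studied by
Bloom and \'Esik \cite{BloE11}. Gelle and Iv\'an \cite{GelI20} compute the
order type of scattered context-free languages of Hausdorff rank one. To our
knowledge, decidability for scattered context-free languages in general was
open.

We show that both problems are undecidable. For word- and for tree-automatic
orders, we also determine the exact degree.

The proof has two steps. From \cite{KusLL13,Kus14}, we take the idea of
representing the value of a polynomial by the size of a finite interval. This
easily gives two orders that are isomorphic iff two values are \emph{equal}.
But a reduction from Hilbert's tenth problem needs orders that are isomorphic
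iff two values \emph{differ}. The first step provides them. If $B$ is a power
of two and $|z|<B$, then the two bi-infinite sequences
\[
  (mz \bmod B)_{m\in\bZ}\qquad\text{and}\qquad
  \bigl((B/2+mz) \bmod B\bigr)_{m\in\bZ}
\]
are shifts of each other iff $z\ne0$. The automata never compute these
residues. Instead, the number $w$ is represented by the sequence
$((w+iB)^2)_{i\in\bZ}$ which, up to a shift, depends on $w\bmod B$ only.

The second step implements the quantifier ``for all but finitely many $n$''.
It uses two Toeplitz sequences \cite{JacK69} and is inspired by the classical
connection between the $2$-adic odometer and eventual equality of sequences
(cf.~\cite{DouJK94}). Iterating it, as in Shoenfield's limit lemma
\cite{Sho59}, we reach all of arithmetic. On trees, the iteration continues
through all levels below $\omega^\omega$. The same level is known from the
isomorphism problem of tree-automatic well-founded trees \cite{HusKLL13}. For
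pushdown automata, we keep the second step and replace the first by an
iterated disjunction, modelled on the one for graph isomorphism
(cf.~\cite{KoeST93}).

\section{Preliminaries}

\subsection{Linear orders}

We let $\bN=\{0,1,2,\dots\}$. For an integer $s\ne0$, let $\nu(s)$ be the
largest $n$ such that $2^n$ divides $s$. We write $[P]$ for $1$ if the
statement $P$ holds, and for $0$ otherwise. The quantifier $\forall^\infty n$
means ``for all but finitely many $n\in\bN$''.

All linear orders are countable. The sum $\sum_{i\in I}L_i$ results from the
linear order $I$ by replacing each $i$ with a copy of $L_i$. We write
$\sum^*_{n\in\bN}L_n$ for $\cdots+L_2+L_1+L_0$. The order type of $\bZ$ is
$\zeta$, and $n\in\bN$ also denotes the order with $n$ elements. A linear
order is \emph{scattered} if the rationals do not embed into it. A sum of
scattered orders over a scattered index order is scattered.

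On a linear order, let $\sim_0$ be the equality. Let $a\sim_{\alpha+1}b$ if
only finitely many $\sim_\alpha$-classes meet the closed interval between $a$
and $b$, and take unions at limit ordinals. The class $[a]_\alpha$ of $a$ is
an interval. Whether $a\sim_\alpha b$ holds depends only on the closed
interval between $a$ and $b$. The \emph{rank} (or FC-rank) is the least
$\alpha$ with ${\sim_\alpha}={\sim_{\alpha+1}}$. An order of rank $\alpha$ is
scattered iff it has at most one $\sim_\alpha$-class. See
\cite[Ch.~5]{Ros82} for these facts.

A \emph{coloured order} is a linear order whose elements carry positive
integers as colours. Isomorphisms of coloured orders preserve colours. From a
coloured order $L$, we obtain the linear order $\wh L$ by replacing each
element of colour $c$ with $\zeta+c+\zeta$. This operation commutes with sums
and preserves scatteredness.

\begin{lemma}\label{L-colours}
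  Coloured orders $K$ and $L$ are isomorphic iff $\wh K\cong\wh L$.
\end{lemma}

\begin{proof}
  The finite $\sim_1$-classes of $\wh L$ are exactly the middle parts of the
  summands $\zeta+c+\zeta$. Ordered as in $\wh L$ and coloured by their
  sizes, they form a copy of $L$. This proves ``if''; the converse is clear.
\end{proof}

\subsection{Automatic and pushdown linear orders}

A \emph{tree} $x$ is a nonempty, finite, prefix-closed set of \emph{nodes} in
$\{0,1\}^*$, labelled from a finite alphabet. Its number of nodes is $|x|$. A
\emph{word} is a tree whose nodes belong to $1^*$. We identify a tuple of
trees with its convolution, i.e., the tree on the union of the node sets that
carries the tuples of labels, padded where necessary.

A relation on trees is \emph{automatic} if it is regular as a set of
convolutions. Equivalently, and effectively so, it is definable in monadic
second-order logic (MSO) \cite{Tho97}. A function is automatic if its graph
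is. Automatic relations are effectively closed under first-order definitions.
On words, the quantifier ``there are infinitely many'' can be used as well
\cite{BluG04}.

A linear order is \emph{tree-automatic} if its order relation is automatic.
It is \emph{word-automatic} if, in addition, its elements are words. Such
orders are always given by automata.

We represent $n\in\bN$ in unary, by a word with $n+1$ nodes. Indices ranging
over $\bZ$ are represented in binary, with a sign and with the least
significant digit first. Then the orders of $\bN$ and $\bZ$, the residue
classes modulo $3$, and the relation $n=\nu(s)$ are automatic.

\begin{theorem}[Khoussainov, Rubin, Stephan \cite{KhoRS05}; Huschenbett \cite{Hus13}]
  \label{T-rank}
  Every word-automatic linear order has finite rank. Every tree-automatic
  linear order has rank less than $\omega^\omega$.
\end{theorem}

Our main result is the following.

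\begin{theorem}\label{T-word}
  The following problem is many-one equivalent to the first-order theory of
  $(\bN,+,\cdot)$.\\
  input: word-automatic linear orders $K$ and $L$\\
  question: Are $K$ and $L$ scattered and isomorphic?
\end{theorem}

For $A\subseteq\bN$, let $J_1(A)$ be the Turing jump of $A$. Coding pairs by
numbers and writing $J_d^r$ for the $r$-fold iterate of $J_d$, set
\[
  J_{d+1}(A)=\{(r,m)\mid r\in\bN,\ m\in J_d^r(A)\}\,,\qquad
  \emptyset^{(\omega^\omega)}=\{(d,m)\mid d\ge1,\ m\in J_d(\emptyset)\}\,.
\]
Up to Turing equivalence, $J_{d+1}$ is the usual $\omega^d$-th jump and
$\emptyset^{(\omega^\omega)}$ is the usual $\omega^\omega$-th jump of the
empty set. Both $A$ and its jump are uniformly computable from $J_d(A)$.

\begin{theorem}\label{T-tree}
  The following problem is Turing equivalent to
  $\emptyset^{(\omega^\omega)}$.\\
  input: tree-automatic linear orders $K$ and $L$\\
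  question: Are $K$ and $L$ scattered and isomorphic?
\end{theorem}

In both theorems, the lower bound is a many-one reduction that produces
scattered orders only.

\begin{theorem}\label{T-pushdown}
  From a first-order sentence $\varphi$ of arithmetic, one can compute two
  deterministic pushdown automata over $\{0,1\}$ with the following property.
  Under the lexicographic order, their languages are scattered, and they are
  isomorphic iff $(\bN,+,\cdot)\models\varphi$.
\end{theorem}

Theorems~\ref{T-word} and~\ref{T-tree} are proved in Section~\ref{S-proof},
Theorem~\ref{T-pushdown} in Section~\ref{S-pushdown}. The next two sections
treat words and trees together. All their constructions of automatic objects
are effective, and they produce words when they are given words.

\section{Counting functions and tests}

\begin{definition}
  Let $X$ be a regular set of trees. A function $f\colon X\to\bN$ is a
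  \emph{counting function of width $k$} if there is an MSO-formula
  $\psi(Z_1,\dots,Z_k)$ such that $f(x)$ is the number of $k$-tuples of sets
  of nodes that satisfy $\psi$ in $x$.
\end{definition}

The width can always be increased, by requiring the additional sets to be
empty. Relativising the formula shows that a counting function of $x$ is also
a counting function of any tuple that contains $x$. The value of a unary
number is a counting function.

A $k$-tuple of sets of nodes of $x$ assigns a digit from $\{0,\dots,2^k-1\}$
to each node. Reading the nodes in lexicographic order, we obtain a number $y$
in base $2^k$. Every $y$ with $0\le y<2^{k|x|}$ arises from exactly one
tuple. We then say that $y$ is \emph{written on~$x$}. The comparison of two
numbers written on $x$ is MSO-definable.

\begin{lemma}\label{L-counting}\leavevmode
  \begin{enumerate}[(1)]
  \item Constants are counting functions. Counting functions are closed under
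    sums, products, and regular case distinctions.
  \item If $f$ has width $k$, then $2^{k|x|}-f(x)$ is non-negative and a
    counting function.
  \item For $y<2^{k|x|}$ written on $x$, both $y$ and $2^{k|x|}-y$ are
    counting functions of $(x,y)$.
  \item Every regular set $X$ has an injective counting function
    $\code\colon X\to\bN$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The constants $0$ and $1$ and case distinctions are immediate. For a
  product, take the conjunction of the formulas over disjoint variables. For
  a sum, make the widths equal and add one more set. It has to be empty or
  full, and it selects one of the two formulas.

  (2) Negate the formula.

  (3) Count the numbers written on $x$ that are smaller than $y$, or not
  smaller than $y$, respectively.

  (4) For a suitable $k$, give each node a \emph{nonzero} digit that
  describes its label and says which of its children exist. The resulting
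  number $\code(x)$ determines the sequence of digits, and this sequence
  determines $x$. The digits are MSO-definable, so we can count the smaller
  numbers written on~$x$.
\end{proof}

A family $(L_x)_{x\in X}$ of linear orders is \emph{automatic} if $X$ is
regular and the relation $\{(x,u,v)\mid u\le v\text{ in }L_x\}$ is automatic.
For a family of coloured orders, we require in addition that the colour of
$u$ in $L_x$ is a counting function of $(x,u)$.

\begin{lemma}\label{L-sums}
  Let $(L_y)_{y\in Y}$ be an automatic family of coloured orders.
  \begin{enumerate}[(1)]
  \item Let $(I_x)_{x\in X}$ be an automatic family of linear orders, and let
    $h$ be an automatic function with $h(x,i)\in Y$ for $i\in I_x$. Then the
    orders $\sum_{i\in I_x}L_{h(x,i)}$ form an automatic family.
  \item From $y\in Y$, one can compute an automatic presentation of
    $\wh{L_y}$.
  \end{enumerate}
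\end{lemma}

\begin{proof}
  For (1), use the triples $(i,h(x,i),u)$ with $u\in L_{h(x,i)}$. Compare
  them first by $i$ and then by $u$.

  For (2), use the triples $(u,0,s)$, $(u,1,\ol Z)$, and $(u,2,s)$. Here,
  $u\in L_y$, $s\in\bZ$, and $\ol Z$ is one of the tuples counted by the
  colour of $u$. Order the triples lexicographically, comparing tuples
  $\ol Z$ as numbers written on $(y,u)$.
\end{proof}

\begin{definition}
  Let $G\subseteq X$. A \emph{test for $G$} is a family
  $(L_{x,b})_{x\in X,\,b\in\{0,1\}}$ of nonempty scattered coloured orders
  such that
  \begin{enumerate}[(T1)]
  \item $L_{x,0}\cong L_{x,1}$ iff $x\in G$, and
  \item $L_{x,b}$ and $L_{x',b'}$ have no colour in common if $x\ne x'$.
  \end{enumerate}
\end{definition}

The next proposition is the central construction of this paper.

\begin{proposition}\label{P-neq}
  Let $f,g\colon X\to\bN$ be counting functions. There is an automatic test
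  $(N_{x,b})$ for $\{x\in X\mid f(x)\ne g(x)\}$. If $f(x)=g(x)$, then some
  colour occurs in $N_{x,0}$, but not in $N_{x,1}$.
\end{proposition}

\begin{proof}
  Choose $k$ such that $f$ and $g$ have width $k-1$. For $x\in X$, set
  \[
    B=2^{k|x|}\qquad\text{and}\qquad z=f(x)+\bigl(B-g(x)\bigr)\,.
  \]
  Since $0\le f(x),g(x)<B$, the number $B$ divides $z$ iff $f(x)=g(x)$. By
  Lemma~\ref{L-counting}, $B$ and $z$ are counting functions of $x$. So is
  $B/2$, which counts the $k$-tuples whose first set avoids the root.

  For $b\in\{0,1\}$ and $y<B$ written on $x$, let
  \[
    v=b\cdot B/2+y\cdot z\,.
  \]
  This is a counting function of $(x,b,y)$, say of width $\ell>k$. We store
  $b$ at the root, so the tree $(x,b,y)$ has the same nodes as $x$. Set
  \[
    C=2^{\ell|x|}\qquad\text{and}\qquad D=C/B=2^{(\ell-k)|x|}\,.
  \]
  Then $C-v$ is a counting function by Lemma~\ref{L-counting}(2). Note that
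  $B$, $C$, $D$, and $z$ depend on $x$ only.

  The polynomial $\langle a,e\rangle=(a+e)^2+a$ is injective on $\bN^2$. For
  $w\in\bZ$, let $R_x(w)$ be the order $\bZ$ in which the element $i$ has the
  colour
  \[
    \bigl\langle\code(x),\ (w+iB)^2+2C^2\bigr\rangle\,.
  \]
  These orders have the following two properties.
  \begin{enumerate}[(i)]
  \item If $w\equiv w'\pmod B$, then $R_x(w)\cong R_x(w')$, by a shift of
    $i$.
  \item The colour $\langle\code(x),2C^2\rangle$ occurs in $R_x(w)$ iff $B$
    divides $w$.
  \end{enumerate}
  Now define
  \[
    N_{x,b}=\sum_{t\in\bZ}\ \sum_{0\le y<B}R_x(b\cdot B/2+yz)\,.
  \]
  These orders are nonempty and scattered. Each of their colours determines
  $x$, so (T2) holds.

  We next verify (T1). Setting $m=tB+y$ and using (i), we get
  \[
    N_{x,b}\cong\sum_{m\in\bZ}R_x(b\cdot B/2+mz)\,.
  \]
  Suppose $f(x)\ne g(x)$. Then $\gcd(z,B)$ is a proper divisor of $B$. Since
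  $B$ is a power of two, $\gcd(z,B)$ divides $B/2$. Hence there is $s\in\bZ$
  with $sz\equiv B/2\pmod B$. By (i), the summand number $m$ of $N_{x,1}$ is
  isomorphic to the summand number $m+s$ of $N_{x,0}$. Thus
  $N_{x,0}\cong N_{x,1}$.

  Suppose $f(x)=g(x)$. Then $B$ divides $z$. By (ii), the colour
  $\langle\code(x),2C^2\rangle$ occurs in $N_{x,0}$, but not in $N_{x,1}$.

  It remains to prove automaticity. By Lemma~\ref{L-sums}(1), it suffices to
  present the orders $R_x(v)$ as an automatic family indexed by $(x,b,y)$.
  The difficulty is that $i$ can be negative, while counting functions are
  not closed under subtraction. This is the reason for the summand $2C^2$. We
  split $\bZ$ into three intervals and write $(v+iB)^2+2C^2$ as follows:
  \[
    \begin{array}{ll@{\qquad}l}
      i=-D-j, & j\in\bN\colon & \bigl((C-v)+jB\bigr)^2+2C^2\,,\\[1mm]
      i=-h, & 0\le h<D\colon & v^2+(hB)^2+2(C-v)C+2v(D-h)B\,,\\[1mm]
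      i=1+j, & j\in\bN\colon & \bigl(v+(1+j)B\bigr)^2+2C^2\,.
    \end{array}
  \]
  The first two lines use $DB=C$. We represent $i$ by the name of its
  interval together with $j$ in unary or with $h$ written on $x$. The order
  of these representations is automatic. Each of the three expressions is a
  polynomial with coefficients in $\bN$ in the counting functions $v$, $C-v$,
  $h$, $D-h$, $j$, $B$, and $C$. Hence the colour is a counting function by
  Lemma~\ref{L-counting}(1).
\end{proof}

We use Matiyasevich's theorem \cite{Mat93} in the following form. From a
recursively enumerable set $A\subseteq\bN$, one can compute $r\ge1$ and
polynomials $p,q\in\bN[a,y_1,\dots,y_r]$ such that $a\in A$ iff
$p(a,\ol y)=q(a,\ol y)$ for some $\ol y\in\bN^r$.

\begin{proposition}\label{P-pi1}
  Let $X$ be regular and $G\subseteq X$. From an algorithm that enumerates
  $X\setminus G$, one can compute an automatic test for $G$.
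\end{proposition}

\begin{proof}
  Apply Matiyasevich's theorem to $\code(X\setminus G)$. Since $\code$ is
  injective, we have $x\in G$ iff $p(\code(x),\ol y)\ne q(\code(x),\ol y)$
  for all $\ol y\in\bN^r$. Both sides are counting functions of $(x,\ol y)$.
  Let $(N_{(x,\ol y),b})$ be the test that Proposition~\ref{P-neq} provides
  for them.

  Order $\bN^r$ first by the largest entry and then lexicographically. This
  order is automatic and of type $\omega$. The family
  \[
    L_{x,b}=\sum_{\ol y\in\bN^r}N_{(x,\ol y),b}
  \]
  is automatic by Lemma~\ref{L-sums}(1), and it satisfies (T2). Since colours
  determine $\ol y$, an isomorphism from $L_{x,0}$ to $L_{x,1}$ maps each
  summand onto the summand with the same index. Hence
  $L_{x,0}\cong L_{x,1}$ iff $N_{(x,\ol y),0}\cong N_{(x,\ol y),1}$ for all
  $\ol y$, i.e., iff $x\in G$.
\end{proof}

This already settles the question of decidability.

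\begin{corollary}\label{C-rank4}
  For scattered word-automatic linear orders of rank $4$, isomorphism is
  $\Pi^0_1$-hard and elementary equivalence is $\Pi^0_1$-complete.
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{P-pi1} to a $\Pi^0_1$-complete set $G\subseteq\bN$.
  The order $\wh{L_{x,b}}$ has rank $4$: its $\sim_2$-classes come from the
  orders $R_{(x,\ol y)}(w)$, and its $\sim_3$-classes come from the orders
  $N_{(x,\ol y),b}$.

  If $x\in G$, then $\wh{L_{x,0}}\cong\wh{L_{x,1}}$. Otherwise, some colour
  $c$ occurs in $L_{x,0}$, but not in $L_{x,1}$. Then the first-order
  sentence ``some $\sim_1$-class has exactly $c$ elements'' distinguishes the
  two orders. Finally, elementary equivalence belongs to $\Pi^0_1$ since the
  first-order theories are uniformly decidable.
\end{proof}

\section{Tests and limits}

Let $L=(L_{n,0},L_{n,1})_{n\in\bN}$ be a sequence of pairs of (coloured)
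orders. For $b\in\{0,1\}$, define
\[
  \Lim_b(L)=\sum_{s\in3\bZ+1+b}\ \sum_{n\in\bN}L_{n,[n=\nu(s)]}\,.
\]
Since $s$ is never $0$, the number $\nu(s)$ is defined.

\begin{lemma}\label{L-lim}
  Let the coloured orders $L_{n,b}$ be nonempty, and suppose one of the
  following.
  \begin{enumerate}[(a)]
  \item $L_{n,b}$ and $L_{n',b'}$ have no colour in common if $n\ne n'$.
  \item There is a colour $\#$ such that every $L_{n,b}$ has a least element,
    and this is its only element of colour $\#$.
  \end{enumerate}
  Then $\Lim_0(L)\cong\Lim_1(L)$ iff
  $\forall^\infty n\colon L_{n,0}\cong L_{n,1}$.
\end{lemma}

\begin{proof}
  We regard $\Lim_b(L)$ as a sum over the lexicographically ordered pairs
  $(s,n)$. Its summands can be recovered from the coloured order. In
  case~(a), each colour determines $n$, and the summands are the maximal
  intervals on which $n$ is constant. In case~(b), a summand extends from an
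  element of colour $\#$ up to, but excluding, the next such element.

  Hence an isomorphism maps summands onto summands. The isomorphisms between
  the two index orders are the maps $(s,n)\mapsto(s+e,n)$ with
  $e\equiv1\pmod3$. So $\Lim_0(L)\cong\Lim_1(L)$ iff there is
  $e\equiv1\pmod 3$ with
  \begin{equation}\label{eq:shift}
    L_{n,[n=\nu(s)]}\cong L_{n,[n=\nu(s+e)]}
    \quad\text{for all }s\in3\bZ+1\text{ and }n\in\bN\,.
  \end{equation}

  Suppose $L_{n,0}\cong L_{n,1}$ for all $n\ge m$, and set $e=4^m$. Then
  \eqref{eq:shift} is trivial for $n\ge m$. For $n<m$, it holds since
  $\nu(s)=n$ iff $\nu(s+e)=n$.

  Conversely, suppose \eqref{eq:shift}. Since $e\ne0$, we can consider any
  $n>\nu(e)$. The number $s=(-2)^n$ belongs to $3\bZ+1$. It satisfies
  $\nu(s)=n$ and $\nu(s+e)=\nu(e)\ne n$. Hence $L_{n,1}\cong L_{n,0}$.
\end{proof}

\begin{proposition}\label{P-lim}
  From an automatic test for $G\subseteq X\times\bN$, one can compute an
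  automatic test for $\{x\in X\mid\forall^\infty n\colon(x,n)\in G\}$.
\end{proposition}

\begin{proof}
  For each $x$, apply $\Lim_0$ and $\Lim_1$ to the sequence
  $(L_{(x,n),0},L_{(x,n),1})_{n\in\bN}$. The resulting orders are nonempty
  and scattered. They inherit (T2), and Lemma~\ref{L-lim}(a) gives (T1).
  Since $n=\nu(s)$ is an automatic relation, Lemma~\ref{L-sums}(1) gives
  automaticity.
\end{proof}

On words, this proposition can be applied any fixed number of times. On
trees, the number of applications can itself be an index. The reason is that
each application passes only one bit to the next one, so that the indices $s$
can be kept on different branches.

To make this precise, we define sets $P_d$ of \emph{addresses} and their
\emph{large} subsets. We write $\forall^d x\colon\psi(x)$ if the set of
$x\in P_d$ satisfying $\psi$ is large. The set $P_0$ is a singleton, and its
only large subset is $P_0$. The set $P_{d+1}$ consists of all finite
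sequences over $P_d$. A set $G\subseteq P_{d+1}$ is large if
\[
  \forall^\infty n\ \forall^d x_1\cdots\forall^d x_n\colon
  (x_1,\dots,x_n)\in G\,.
\]
By induction, the large subsets of $P_d$ form a proper filter. We identify
$P_1$ with $\bN$; its large subsets are the cofinite ones.

The element of $P_0$ is coded by a tree with one node. The sequence
$(x_1,\dots,x_n)$ is coded by the word for $n$, with the tree $x_j$ attached
as the subtree at $1^{j-1}0$. Then each $P_d$ is effectively regular.

\begin{proposition}\label{P-large}
  From $d$ and an automatic test for $G\subseteq P_d$, one can compute two
  scattered tree-automatic linear orders that are isomorphic iff $G$ is
  large.
\end{proposition}

\begin{proof}
  We define disjoint, nonempty, scattered orders $I_{d,0}$ and $I_{d,1}$. On
  their union, we define maps $\adr$ into $P_d$ and $\bit$ into $\{0,1\}$.

  Let $I_{0,b}=\{b\}$ and $\bit(b)=b$. The order $I_{d+1,b}$ consists of the
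  tuples
  \[
    i=(s,n,i_1,\dots,i_n)\quad\text{with}\quad
    s\in3\bZ+1+b,\quad n\in\bN,\quad i_j\in I_{d,b_{j-1}}\,,
  \]
  where $b_0=[n=\nu(s)]$ and $b_j=\bit(i_j)$ for $1\le j\le n$. The tuples
  are ordered lexicographically. This makes sense: if two tuples agree before
  $i_j$, then their next entries belong to the same order. Set
  $\adr(i)=(\adr(i_1),\dots,\adr(i_n))$ and $\bit(i)=b_n$.

  We code $i$ by the word $(s,n)$, with the tree $i_j$ attached as the
  subtree at $1^{j-1}0$. By induction on $d$, the orders and the two maps are
  effectively automatic, since all of the following can be expressed in MSO.
  \begin{itemize}
  \item The conditions on $s$ and $b_0$ concern the branch $1^*$ only.
  \item The condition $i_j\in I_{d,b_{j-1}}$ for $j\ge2$ relates regular
    properties of two neighbouring subtrees.
  \item Two tuples are compared by $s$, then by $n$, and then in the first
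    attached subtree where they differ.
  \item The map $\adr$ keeps $n$ and acts on each attached subtree
    separately. The map $\bit$ is read off the last attached subtree, or off
    the branch $1^*$ if $n=0$.
  \end{itemize}

  For any test $L$ over $P_d$, automatic or not, set
  \[
    \Gamma_{d,b}(L)=\sum_{i\in I_{d,b}}L_{\adr(i),\bit(i)}\,.
  \]
  We claim that, if $L$ is a test for $G$, then
  $\Gamma_{d,0}(L)\cong\Gamma_{d,1}(L)$ iff $G$ is large. This is trivial for
  $d=0$.

  So let $L$ be a test for $G\subseteq P_{d+1}$. Fix $n$ and restrict $L$ to
  $P_d^n$. If $n>0$, apply $\Gamma_{d,0}$ and $\Gamma_{d,1}$ to the last
  coordinate, for each value of the other coordinates. This preserves (T2).
  By the induction hypothesis, it yields a test for
  \[
    \{(x_1,\dots,x_{n-1})\mid\forall^d x_n\colon(x_1,\dots,x_n)\in G\}\,.
  \]
  After $n$ such steps, we have a single pair $(K_{n,0},K_{n,1})$. Its
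  members are isomorphic iff
  $\forall^d x_1\cdots\forall^d x_n\colon(x_1,\dots,x_n)\in G$. By the
  definition of $I_{d+1,b}$, the order $\Gamma_{d+1,b}(L)$ is isomorphic to
  $\Lim_b\bigl((K_{n,0},K_{n,1})_{n\in\bN}\bigr)$. Pairs with different $n$
  have no colour in common. So Lemma~\ref{L-lim}(a) proves the claim.

  By Lemmas~\ref{L-colours} and~\ref{L-sums}, the orders
  $\wh{\Gamma_{d,0}(L)}$ and $\wh{\Gamma_{d,1}(L)}$ are as required.
\end{proof}

\section{Proof of Theorems~\ref{T-word} and~\ref{T-tree}}\label{S-proof}

\subsection{The lower bounds}

\paragraph{Words}
Let $\varphi=Q_1y_1\cdots Q_ky_k\colon\psi$ be a sentence of arithmetic with
$\psi$ quantifier-free. For $0\le j\le k$, let $\varphi_j(n_1,\dots,n_j)$
result from $\varphi$ by restricting the first $j$ quantifiers to
$y_1\le n_1$, \dots, $y_j\le n_j$.

Fix $n_1,\dots,n_{j-1}$. Then only finitely many values of
$y_1,\dots,y_{j-1}$ matter. Hence $\varphi_j(n_1,\dots,n_j)$ has the same
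truth value as $\varphi_{j-1}(n_1,\dots,n_{j-1})$ for all sufficiently large
$n_j$. Therefore
\[
  (\bN,+,\cdot)\models\varphi\iff
  \forall^\infty n_1\cdots\forall^\infty n_k\colon\varphi_k(n_1,\dots,n_k)\,.
\]
The set defined by $\varphi_k$ is decidable. Proposition~\ref{P-pi1} gives an
automatic test for it, and this test consists of words. Applying
Proposition~\ref{P-lim} $k$ times, we obtain a single pair $(L_0,L_1)$ with
$L_0\cong L_1$ iff $\varphi$ holds. By Lemmas~\ref{L-colours}
and~\ref{L-sums}(2), the map $\varphi\mapsto(\wh{L_0},\wh{L_1})$ is the
required reduction.

\paragraph{Trees}
We construct, effectively in $d\ge1$, an oracle machine $\Phi_d$ with outputs
in $\{0,1\}$ that halts for all oracles and inputs and satisfies
\begin{equation}\label{eq:approx}
  \forall^d x\colon\ \Phi_d^A(m,x)=[m\in J_d(A)]
  \qquad\text{for all }A\subseteq\bN\text{ and }m\in\bN\,.
\end{equation}
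The machine $\Phi_1$ checks whether the $m$-th oracle machine halts on input
$m$ within $x$ steps.

Suppose $\Phi_d$ is given. Define machines $\Psi_r$ by
$\Psi_0^A(m)=[m\in A]$ and
\[
  \Psi_{r+1}^A(m,x_1,\dots,x_{r+1})=\Psi_r^{A'}(m,x_1,\dots,x_r)\,,
  \quad\text{where }A'=\{a\mid\Phi_d^A(a,x_{r+1})=1\}\,.
\]
They halt for all oracles and inputs. For fixed $m,x_1,\dots,x_r$, the
computation of $\Psi_r$ with oracle $J_d(A)$ asks finitely many queries.
Large sets are closed under finite intersections. So, by \eqref{eq:approx},
the set $A'$ answers all these queries like $J_d(A)$ for a large set of
addresses $x_{r+1}$. By induction on $r$, for all oracles at once, we get
\[
  \forall^d x_1\cdots\forall^d x_r\colon\
  \Psi_r^A(m,x_1,\dots,x_r)=[m\in J_d^r(A)]\,.
\]
On input $(r,m)$ and $(x_1,\dots,x_n)$, let $\Phi_{d+1}^A$ return
$\Psi_r^A(m,x_1,\dots,x_r)$ if $n\ge r$, and $0$ otherwise. Then
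\eqref{eq:approx} holds for $d+1$.

Now let $(d,m)$ be given. The set
$G=\{x\in P_d\mid\Phi_d^\emptyset(m,x)=1\}$ is decidable. Since the large
sets form a proper filter, \eqref{eq:approx} shows that $G$ is large iff
$m\in J_d(\emptyset)$. Propositions~\ref{P-pi1} and~\ref{P-large} give two
scattered tree-automatic orders that are isomorphic iff
$(d,m)\in\emptyset^{(\omega^\omega)}$.

\subsection{The upper bounds}

The upper bounds are known in substance (cf.~\cite{KusLL13,Kus14}). We
include a proof to obtain them in the stated form. It is decidable whether
the input automata present linear orders and whether these are empty. So let
$K$ and $L$ be nonempty automatic linear orders.

For $a\in K$ and $b\in L$, write $a\approx_\alpha b$ if some isomorphism from
$[a]_\alpha$ to $[b]_\alpha$ maps $a$ to $b$. Such an isomorphism preserves
$\sim_\beta$ for all $\beta\le\alpha$. In particular, the relations
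$\approx_\alpha$ decrease with $\alpha$. They satisfy the following
recursion.
\begin{itemize}
\item The relation $\approx_0$ equals $K\times L$.
\item We have $a\approx_{\alpha+1}b$ iff $a\approx_\alpha b$ and the
  following holds for every $k\in\bZ$. The $k$-th $\sim_\alpha$-class after
  $[a]_\alpha$ exists iff the $k$-th one after $[b]_\alpha$ exists, and then
  these classes contain elements $a'$ and $b'$ with $a'\approx_\alpha b'$.
  Indeed, $[a]_{\alpha+1}$ and $[b]_{\alpha+1}$ are the sums of these
  classes.
\item For a countable limit ordinal $\lambda$, we have $a\approx_\lambda b$
  iff $a\approx_\alpha b$ for all $\alpha<\lambda$. For the implication from
  right to left, let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\lambda$,
  and let $f_i$ witness $a\approx_{\alpha_i}b$. Then $f_{i+1}$ maps the parts
  of $[a]_{\alpha_{i+1}}$ to the left and to the right of $[a]_{\alpha_i}$
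  onto the corresponding parts for $b$. The union of these restrictions and
  of $f_0$ witnesses $a\approx_\lambda b$.
\end{itemize}
Suppose $\alpha$ is at least the rank of both orders. Then they are scattered
and isomorphic iff each has a single $\sim_\alpha$-class and $\approx_\alpha$
is nonempty.

Let $E_\alpha$ be the join of $\approx_\alpha$ and the relations
$\sim_\alpha$ on $K$ and on $L$. Then $E_0$ is decidable. Moreover,
$E_{\alpha+1}$ is defined from $E_\alpha$ and the two orders by a fixed
arithmetical formula.

\paragraph{Words}
For finite $r$, the relation $\sim_r$ is effectively automatic. Indeed, its
classes can be represented by their length-lexicographically least elements,
so $\sim_{r+1}$ is definable from $\sim_r$ with the quantifier ``there are
infinitely many''. By Theorem~\ref{T-rank}, a search finds $r$ with
${\sim_r}={\sim_{r+1}}$ on both orders. Unfolding the recursion $r$ times
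turns the above criterion into a sentence of arithmetic. This completes the
proof of Theorem~\ref{T-word}.\qed

\paragraph{Trees}
Choose $c\ge2$ such that $E_{\alpha+1}$ is uniformly computable from the
$c$-th jump of $E_\alpha$. We claim: if $E_\alpha$ is computable from $A$,
then $E_{\alpha+\omega^d}$ is computable from $J_{d+1}^c(A)$, uniformly in
$d$ and in the given algorithm.

For $d=0$, this is the choice of $c$. Suppose it holds for $d$. Then
$E_{\alpha+\omega^d\cdot n}$ is computable from $J_{d+1}^{cn}(A)$, uniformly
in $n$. So the whole sequence is computable from $J_{d+2}(A)$. The relations
in $E_{\alpha+\omega^{d+1}}$ are unions or intersections along this sequence.
They are therefore computable from the jump of $J_{d+2}(A)$, and hence from
$J_{d+2}^c(A)$. This proves the claim.

With the oracle $\emptyset^{(\omega^\omega)}$, we can thus decide
arithmetical statements about $E_{\omega^d}$, uniformly in $d$. We search for
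$d$ with ${\sim_{\omega^d}}={\sim_{\omega^d+1}}$ on both orders. The search
terminates by Theorem~\ref{T-rank}, and we apply the criterion with
$\alpha=\omega^d$. This completes the proof of Theorem~\ref{T-tree}.\qed

\section{Proof of Theorem~\ref{T-pushdown}}\label{S-pushdown}

We describe the pushdown automata by \emph{recursion schemes}. Such a scheme
has finitely many function symbols, and one equation $F(x_1,\dots,x_r)=t$ for
each of them. The term $t$ is built from $x_1,\dots,x_r$, the function
symbols, the constant $1$, and the binary symbol $+$. In our schemes, all
recursive calls occur below a $+$.

Unfolding $F(x_1,\dots,x_r)$ gives a possibly infinite binary tree whose
leaves are labelled by $1,x_1,\dots,x_r$. Order the leaves from left to right
and substitute linear orders for the variables. This defines an $r$-ary
operation on order types. We call such operations \emph{algebraic}.

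\begin{theorem}[cf.~Courcelle \cite{Cou83}, Bloom and \'Esik \cite{BloE11}]
  \label{T-schemes}
  From a recursion scheme and a function symbol $F$ without arguments, one
  can compute a deterministic pushdown automaton that accepts the set of
  leaves, in $\{0,1\}^*$, of the unfolding of $F$.
\end{theorem}

The lexicographic order on this language is the order defined by $F$. So it
suffices to define our orders by algebraic operations.

These operations include $1$, $+$, the projections, and the empty order (by
$F=F+F$), and they are closed under composition. Let $F$ be an $r$-ary
algebraic operation and $\ol G$ an $r$-tuple of such operations. The
equations
\begin{equation}\label{eq:sums}
  H(\ol x)=F(\ol x)+H(\ol G(\ol x))\qquad\text{and}\qquad
  H'(\ol x)=H'(\ol G(\ol x))+F(\ol x)
\end{equation}
define $H=\sum_{n\in\bN}F\circ\ol G^{\,n}$ and
$H'=\sum^*_{n\in\bN}F\circ\ol G^{\,n}$. In particular,
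$x\mapsto\sum_{i\in\bZ}x$ and $\zeta$ are algebraic.

Call a sequence $(K_n)_{n\in\bN}$ of operations \emph{recurrent} if
$K_n=F\circ\ol G^{\,n}\circ\ol E$ for an algebraic operation $F$ and tuples
$\ol G$ and $\ol E$ of algebraic operations. One can think of registers that
are initialised by $\ol E$, updated by $\ol G$, and read by $F$.

\begin{lemma}\label{L-recurrent}
  The following hold effectively.
  \begin{enumerate}[(1)]
  \item Recurrent sequences are closed under termwise application of
    algebraic operations, and under passing from $(K_n)$ to $(K_{n+1})$ or to
    $(K_{2n})$.
  \item Let $(\ol K_n)$ be a tuple of recurrent sequences, let $\ol Z_0$ and
    $\ol H$ be tuples of algebraic operations, and let
    $\ol Z_{n+1}=\ol H(\ol Z_n,\ol K_n)$. Then the components of $(\ol Z_n)$
    are recurrent.
  \item If $(K_n)$ is recurrent, then $\sum_nK_n$ and $\sum^*_nK_n$ are
    algebraic, and $(\sum_{n>k}K_n)_{k\in\bN}$ is recurrent.
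  \item If $(L_{n,0})$ and $(L_{n,1})$ are recurrent, then $\Lim_0(L)$ and
    $\Lim_1(L)$ are algebraic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), run the registers of the sequences side by side, or replace
  $\ol E$ by $\ol G\circ\ol E$, or replace $\ol G$ by $\ol G\circ\ol G$. For
  (2), add registers for $\ol Z_n$. Claim (3) follows from \eqref{eq:sums},
  since $\sum_{n>k}K_n=H\circ\ol G^{\,k+1}\circ\ol E$.

  For (4), set
  \[
    V_k=\sum_{n<k}L_{n,0}+L_{k,1}+\sum_{n>k}L_{n,0}
    \qquad\text{and}\qquad
    T_k=\sum_{0<j<2^k}V_{\nu(j)}\,.
  \]
  Then $T_0$ is empty and $T_{k+1}=T_k+V_k+T_k$. So $(V_k)$ and $(T_k)$ are
  recurrent by (1)--(3).

  By definition, $\Lim_b(L)=\sum_{s\in3\bZ+1+b}V_{\nu(s)}$. The positive
  indices $s$ split into the consecutive blocks
  $\{2^k+3j\mid0\le j<2^k\}$ with $k\equiv b\pmod2$. We have
  $\nu(2^k+3j)=\nu(j)$ for $0<j<2^k$, so this block contributes $V_k+T_k$.
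  The negative indices are the negatives of the blocks with
  $k\not\equiv b\pmod2$. Since $\nu(2^k-j)=\nu(j)$ for $0<j<2^k$, such a
  block contributes $T_k+V_k$. Hence
  \[
    \Lim_b(L)=\sideset{}{^*}\sum_{n\in\bN}(T_{2n+1-b}+V_{2n+1-b})
    +\sum_{n\in\bN}(V_{2n+b}+T_{2n+b})\,,
  \]
  which is algebraic by (1) and (3).
\end{proof}

Now let $\varphi$ be a sentence of arithmetic. We can assume
\[
  \varphi=Q_1n_1\cdots Q_kn_k\colon p(n_1,\dots,n_k)=q(n_1,\dots,n_k)
\]
for polynomials $p$ and $q$ with coefficients in $\bN$. Indeed, $u\ne v$ can
be replaced by $\exists n\colon(u-v)^2=n+1$. Conjunctions and disjunctions of
equations can be replaced using sums of squares and products.

Let $\mu(n_1,\dots,n_k)$ be the tuple of the values of all monomials up to
the degree of $p+q$, viewed as finite orders. Then $p$ and $q$ are sums of
entries of $\mu$. By the binomial theorem, increasing one variable by $1$
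replaces each entry of $\mu$ by a sum of entries of $\mu$. All these maps are
algebraic.

For $j=k,k-1,\dots,0$, we construct nonempty scattered coloured orders
$A^j_b(n_1,\dots,n_j)$, for $b\in\{0,1\}$, with the following properties.
\begin{enumerate}[(i)]
\item $A^j_0(n_1,\dots,n_j)\cong A^j_1(n_1,\dots,n_j)$ iff
  $Q_{j+1}n_{j+1}\cdots Q_kn_k\colon p=q$.
\item No colour in them is congruent to one of $1,\dots,j$ modulo $k+1$.
\item One can compute an algebraic operation that maps
  $\mu(n_1,\dots,n_j,0,\dots,0)$ to $\wh{A}$, where
  $A=A^j_b(n_1,\dots,n_j)$.
\end{enumerate}
For $j=k$, take single points of the colours $(k+1)(p+1)$ and $(k+1)(q+1)$.

For the step from $j$ to $j-1$, write $A_{n,b}=A^j_b(n_1,\dots,n_{j-1},n)$.
By (iii) and the remark on increasing a variable, $(\wh{A_{n,b}})_n$ is given
by a recurrent sequence of operations, applied to
$\mu(n_1,\dots,n_{j-1},0,\dots,0)$. For $t\in\bN$, let $\#_t$ be a point of
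colour $j+(k+1)t$. By (ii), these colours do not occur in any $A_{n,b}$.

If $Q_j=\forall$, set $A^{j-1}_b=\sum_{n\in\bN}(\#_0+A_{n,b})$. An
isomorphism maps the $n$-th copy of $\#_0$ to the $n$-th copy, which gives
(i). Property (ii) is clear, and (iii) follows from Lemma~\ref{L-recurrent}.

If $Q_j=\exists$, set $D_{0,b}=A_{0,b}$ and
\[
  D_{n+1,b}=\sum_{i\in\bZ}
  \bigl(\#_{2n+1}+A_{n+1,0}+\#_{2n+2}+D_{n,b}
  +\#_{2n+1}+A_{n+1,1}+\#_{2n+2}+D_{n,1-b}\bigr)\,.
\]
The colours of $\#_{2n+1}$ and $\#_{2n+2}$ occur in $D_{n+1,b}$ only where
they are displayed. The first of them cuts $D_{n+1,b}$ into pieces, and the
second cuts each piece into a pair of orders.
\begin{itemize}
\item In $D_{n+1,0}$, the pairs $(A_{n+1,0},D_{n,0})$ and
  $(A_{n+1,1},D_{n,1})$ alternate.
\item In $D_{n+1,1}$, the pairs $(A_{n+1,0},D_{n,1})$ and
  $(A_{n+1,1},D_{n,0})$ alternate.
\end{itemize}
Any isomorphism shifts the pieces. An even shift is possible iff
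$D_{n,0}\cong D_{n,1}$, and an odd shift is possible iff
$A_{n+1,0}\cong A_{n+1,1}$. By induction, $D_{n,0}\cong D_{n,1}$ iff
$A_{m,0}\cong A_{m,1}$ for some $m\le n$. Now set
\[
  A^{j-1}_b=\Lim_b\bigl((\#_0+D_{n,0},\ \#_0+D_{n,1})_{n\in\bN}\bigr)\,.
\]
These orders are scattered and satisfy (ii). By Lemma~\ref{L-lim}(b), they
are isomorphic iff $\forall^\infty n\colon D_{n,0}\cong D_{n,1}$. This holds
iff $A_{m,0}\cong A_{m,1}$ for some $m$, which gives (i). By
Lemma~\ref{L-recurrent}(1) and (2), the sequences $(\wh{\#_{2n+1}})$,
$(\wh{\#_{2n+2}})$, and then $(\wh{D_{n,b}})$ are recurrent. So (iii) follows
from Lemma~\ref{L-recurrent}(4).

For $j=0$, we obtain recursion schemes for the scattered orders $\wh{A^0_0}$
and $\wh{A^0_1}$. By (i) and Lemma~\ref{L-colours}, these orders are
isomorphic iff $\varphi$ holds. Theorem~\ref{T-schemes} turns the schemes
into the required automata.\qed

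\begin{remark}
  Theorem~\ref{T-word} also holds for linear orders of traces that are given
  as fnf-automatic relations in the sense of \cite{Kus26}, over any fixed
  dependence alphabet with two distinct dependent letters $a$ and $b$. Such
  an order is word-automatic via Foata normal forms. Conversely, coding
  letters by blocks of equal length presents any word-automatic order over
  $\{a,b\}$. On these words, the Foata normal form is the sequence of letters
  itself.

  Two questions remain open.
  \begin{itemize}
  \item Corollary~\ref{C-rank4} gives undecidability at rank $4$. We do not
    know whether isomorphism of scattered word-automatic orders is decidable
    at rank $2$ or $3$.
  \item Theorem~\ref{T-pushdown} is a lower bound only. We do not know the
    exact degree of the problem for deterministic pushdown automata.
  \end{itemize}
\end{remark}

\begin{thebibliography}{99}

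\bibitem{BloE11} S.~L. Bloom and Z.~\'Esik. Algebraic linear orderings.
  \emph{International Journal of Foundations of Computer Science},
  22(2):491--515, 2011.

\bibitem{BluG04} A.~Blumensath and E.~Gr\"adel. Finite presentations of
  infinite structures: Automata and interpretations. \emph{Theory of
  Computing Systems}, 37(6):641--674, 2004.

\bibitem{Cou83} B.~Courcelle. Fundamental properties of infinite trees.
  \emph{Theoretical Computer Science}, 25:95--169, 1983.

\bibitem{DouJK94} R.~Dougherty, S.~Jackson, and A.~S. Kechris. The structure
  of hyperfinite Borel equivalence relations. \emph{Transactions of the AMS},
  341:193--225, 1994.

\bibitem{Esi11} Z.~\'Esik. An undecidable property of context-free linear
  orders. \emph{Information Processing Letters}, 111(3):107--109, 2011.

\bibitem{GelI20} K.~Gelle and Sz.~Iv\'an. The order type of scattered
  context-free orderings of rank one is computable. In \emph{SOFSEM'20}.
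  Springer, 2020.

\bibitem{Hus13} M.~Huschenbett. The rank of tree-automatic linear orderings.
  In \emph{STACS'13}, LIPIcs vol.~20, pages 586--597, 2013.

\bibitem{HusKLL13} M.~Huschenbett, A.~Kartzow, J.~Liu, and M.~Lohrey.
  Tree-automatic well-founded trees. \emph{Logical Methods in Computer
  Science}, 9(2), 2013.

\bibitem{JacK69} K.~Jacobs and M.~Keane. 0-1-sequences of Toeplitz type.
  \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete},
  13:123--131, 1969.

\bibitem{KhoN95} B.~Khoussainov and A.~Nerode. Automatic presentations of
  structures. In \emph{Logic and Computational Complexity}, LNCS vol.~960,
  pages 367--392. Springer, 1995.

\bibitem{KhoNRS07} B.~Khoussainov, A.~Nies, S.~Rubin, and F.~Stephan.
  Automatic structures: Richness and limitations. \emph{Logical Methods in
  Computer Science}, 3(2), 2007.

\bibitem{KhoRS05} B.~Khoussainov, S.~Rubin, and F.~Stephan. Automatic linear
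  orders and trees. \emph{ACM Transactions on Computational Logic},
  6(4):675--700, 2005.

\bibitem{KoeST93} J.~K\"obler, U.~Sch\"oning, and J.~Tor\'an. \emph{The Graph
  Isomorphism Problem: Its Structural Complexity}. Birkh\"auser, 1993.

\bibitem{KoeK26} Ch.~K\"ocher and D.~Kuske. Reachability in trace-pushdown
  systems. \emph{Theoretical Computer Science}, 1077:115971, 2026.
  arXiv:2502.11630.

\bibitem{Kus14} D.~Kuske. Isomorphisms of scattered automatic linear orders.
  \emph{Theoretical Computer Science}, 533:46--63, 2014.

\bibitem{Kus26} D.~Kuske. The theory of reachability of trace-pushdown
  systems. \emph{Fundamenta Informaticae}, 196(2), 2026. arXiv:2507.15733.

\bibitem{KusLL13} D.~Kuske, J.~Liu, and M.~Lohrey. The isomorphism problem on
  classes of automatic structures with transitive relations.
  \emph{Transactions of the AMS}, 365(10):5103--5151, 2013.

\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT
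  Press, 1993.

\bibitem{Ros82} J.~G. Rosenstein. \emph{Linear Orderings}. Academic Press,
  1982.

\bibitem{Sho59} J.~R. Shoenfield. On degrees of unsolvability. \emph{Annals
  of Mathematics}, 69:644--653, 1959.

\bibitem{Tho86} W.~Thomas. On frontiers of regular trees. \emph{RAIRO
  Informatique Th\'eorique et Applications}, 20(4):371--381, 1986.

\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook
  of Formal Languages}, vol.~3, pages 389--455. Springer, 1997.

\end{thebibliography}

\end{document}
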